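# Fractional Jets to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The jet multiplicity event shape $\widetilde N$ counts jets without clustering them, and it need not be an integer. Its distribution near an integer has so far been calculated only at order $\alpha_s^2$. In this paper, we resum its leading logarithms in $e^+e^-$ collisions to all orders, with full color, running coupling, and finite jet radius. The distance $\Delta$ from the integer is set by a product of two soft energies, and the resummation takes the form of an evolution equation in their ratio. This equation reproduces the known leading logarithms at order $\alpha_s^2$ and gives those at order $\alpha_s^3$ as finite angular integrals. We show that the spike at $\widetilde N=2$ is not infrared safe and that it vanishes after resummation as the infrared cutoff is removed. At fixed coupling, the cumulative distribution falls as a power of $\Delta$ in the Abelian theory, with an exponent that we find exactly, and as a Gaussian in $\ln\Delta$ at large $N_c$.

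## 1 Introduction

Since the first perturbative definition of a jet cross section [1], counting jets has usually meant sorting particles into discrete objects. The "jets without jets" framework [2] replaces this count with an event shape. For $e^+e^-$ collisions it reads

$$
\widetilde N=\sum_i \frac{E_i}{E_{i,R}}\,\Theta(E_{i,R}-E_{\rm cut}),\qquad E_{i,R}=\sum_j E_j\,\Theta(R-\theta_{ij}). \tag{1.1}
$$

Near a dijet configuration, the natural variables are $\Delta_{2\pm}=\pm(\widetilde N-2)$.

Bertolini, Thaler, and Walsh [3] calculated the $\Delta_{2\pm}$ distributions at $\mathcal O(\alpha_s^2)$. They found purely soft, non-global logarithms, together with rapidity-like divergences in the energy sharing between two gluons. They also proposed a candidate factorization theorem,

$$
\frac{d\sigma}{d\Delta_{2\pm}}=\sigma(\widetilde N=2)\,\big[C_q\otimes C_{\bar q}\big](\Delta_{2\pm}), \tag{1.2}
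$$

and modeled higher orders by exponentiating the $\mathcal O(\alpha_s^2)$ collinear functions $C_{q,\bar q}$. They left resummation open, suggesting that the rapidity-like divergences might offer a route to it.

Non-global logarithms [4, 5] can now be treated at finite $N_c$ [6–9] and beyond leading accuracy [10], and there has been similar progress on clustering logarithms [11–13]. At leading logarithmic (LL) order, these resummations use a veto that depends on the directions and energy ordering of the harder partons. For $\widetilde N$, the veto on a gluon also depends on the values of their energies. To our knowledge, no calculation of fractional jets has gone beyond Ref. [3].

In this paper, we resum all terms $(\alpha_s\ln\Delta)^n$ in the near-integer cross section. Our results are as follows.

- *Evolution in energy rapidity.* The LL distributions on both sides of the integer obey closed evolution equations, Eqs. (3.2) and (3.5), which act at a harder and a softer scale simultaneously. They also define the collinear functions to all orders at this accuracy (see Sec. 3).

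- *Failure of naive exponentiation.* There is a leading logarithm at $\mathcal O(\alpha_s^3)$ even at fixed coupling. We give its full-color coefficient in Eq. (4.7).

- *No robust spike.* The rate for exactly $\widetilde N=2$ diverges at $\mathcal O(\alpha_s^2)$. After resummation it is driven to zero for any $N_c$, so it cannot be the prefactor in Eq. (1.2) (see Sec. 5.1).

- *Power-law versus Gaussian suppression.* In the Abelian theory, the probability for $|\widetilde N-2|<\Delta$ falls as $\Delta^\gamma$, with $\gamma=4\ln 3\;C_F\alpha_s/\pi$ at small $R$. At large $N_c$ it falls faster than any power (see Secs. 5.2 and 5.3).

Our dynamical input is the standard one for non-global observables: leading soft logarithms are generated by energy-ordered eikonal emission. All results are analytic, and we do not solve the evolution numerically.

We begin in Sec. 2 by reducing the measurement to a condition on gluon pairs. We derive the evolution equations in Sec. 3, expand them in Sec. 4, and study the approach to the integer in Sec. 5. Our conclusions are in Sec. 6, and two appendices contain the angular integrals and the large-$N_c$ bounds.

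## 2 Pair Structure of Fractional Jets

We take $R\le\pi/4$ and hold $R$ and $z_{\rm cut}=E_{\rm cut}/E_J$ fixed, where $E_J=Q/2$. With $L=\ln(1/\Delta)$ and $\sigma_0$ the Born cross section, we will calculate

$$
\Sigma(L)=\frac{\sigma(|\widetilde N-2|<\Delta)}{\sigma_0},\qquad f_\pm(L)=\frac{\Delta}{\sigma_0}\frac{d\sigma}{d\Delta_{2\pm}}\bigg|_{\Delta_{2\pm}=\Delta}. \tag{2.1}
$$

### 2.1 An Exact Pair Formula

Consider an energetic $q\bar q$ pair and any number of soft gluons with total energy below $E_{\rm cut}$. Draw cones of radius $R$ around the quark and the antiquark. We call two gluons

- a *positive pair* if they lie in the same cone and $\theta_{ij}>R$;
- a *negative pair* if one lies inside a cone, the other lies outside it, and $\theta_{ij}<R$.

A pair of either kind is *active*.

A gluon outside both cones fails the cut in Eq. (1.1), while every particle inside a cone passes it. Let $E_D$ be the total energy in cone $D$. Subtracting $1=\sum_{i\in D}E_i/E_D$ for each cone gives the identity

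$$
\widetilde N-2=\sum_D\sum_{i\in D}\frac{E_i}{E_D\,E_{i,R}}\Bigg[\sum_{j\in D,\ \theta_{ij}>R}E_j\;-\sum_{j\notin D,\ \theta_{ij}<R}E_j\Bigg], \tag{2.2}
$$

where the bracket is $E_D-E_{i,R}$. Only active pairs appear, so $\widetilde N=2$ exactly if there are none. In terms of $z_i=E_i/E_J$,

$$
\widetilde N-2\simeq 2\sum_{\text{positive}}z_iz_j-\sum_{\text{negative}}z_iz_j, \tag{2.3}
$$

with each term accurate up to a factor $1+\mathcal O(\sum_k z_k)$. This extends the double-soft limits of Ref. [3] to any multiplicity.

### 2.2 The Soft Gluon Cascade

We label a gluon by the "time" $t=\ln(1/z)$ and the stereographic coordinate $x=e^{i\phi}\tan(\theta/2)$, with measure $[dx]=d^2x/\pi$. The quark sits at $0$ and the antiquark at $\infty$. The coupling enters through

$$
a(t)=\frac{\alpha_s(E_JR\,e^{-t})}{\pi},\qquad \tau(t)=\int_0^t dt'\,a(t'). \tag{2.4}
$$

Treating $x$ as a two-vector, the eikonal current of the partons already present is

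$$
\mathbf J(x)=\sum_i \mathbf T_i\,\frac{x-x_i}{|x-x_i|^2},\qquad 
\mathbf J^\dagger\mathbf J=-\sum_{i<j}\mathbf T_i\!\cdot\!\mathbf T_j\,w_{ij},\qquad w_{ij}=\frac{|x_i-x_j|^2}{|x-x_i|^2|x-x_j|^2}. \tag{2.5}
$$

Real and virtual gluons act on a color density matrix $H$ as

$$
\mathcal R(x)H=\mathbf J(x)H\,\mathbf J^\dagger(x),\qquad \mathcal VH=-\frac12\int[dx]\,\big\{\mathbf J^\dagger\mathbf J,H\big\}. \tag{2.6}
$$

If real emission is forbidden in a region $S$, the LL evolution is [6–9]

$$
\partial_tH=a(t)\,\mathcal K[S]\,H,\qquad \mathcal K[S]=\mathcal V+\int_{x\notin S}[dx]\,\mathcal R(x). \tag{2.7}
$$

Coulomb phases cancel because all partons are outgoing. We write $\langle H\rangle$ for the color trace, integrated over directions and summed over multiplicities. The Born matrix has $\langle H_0\rangle=1$. Collinear divergences are regulated by setting $\mathbf J=0$ within an angle $\lambda$ of each parton, with $\lambda\to0$ at the end.

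For $S=\emptyset$, Eq. (2.7) has Lindblad form (see Ref. [14]), so it preserves positivity and the trace. It therefore defines a probability distribution for the emissions $(x_i,t_i)$ at any $N_c$.

### 2.3 The Leading-Logarithmic Measurement

For each emission history, define

$$
L_*=\min_{\text{active pairs}}(t_i+t_j), \tag{2.8}
$$

and call the minimizing pair the *deciding pair*. At LL accuracy,

$$
\Sigma(L)={\rm Prob}(L_*>L), \tag{2.9}
$$

and $f_\pm$ is the probability density of $L_*$ with a deciding pair of sign $\pm$.

To see this, note that the energy integrals at $\mathcal O(\alpha_s^n)$ are volumes of size $L^n$ in $(t_1,\dots,t_n)$. The deciding pair dominates Eq. (2.3), giving $\ln|\widetilde N-2|=-L_*+\mathcal O(1)$, unless some $t_i$ is $\mathcal O(1)$ or two pair sums differ by $\mathcal O(1)$. These exceptions include all cancellations between positive and negative pairs. They occupy slabs of $\mathcal O(1)$ thickness and so lose a power of $L$, as does the $\mathcal O(1)$ shift of $L_*$.

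The measurement is also collinear safe. Suppose gluon $k$ is collinear to a harder gluon $i$. Then $(i,k)$ is not active, and any active pair $(k,j)$ is accompanied by an active pair $(i,j)$ with a smaller sum. A gluon collinear to the quark or antiquark has no active partner. At splitting angle $\theta$, these statements fail only if a parton lies within $\mathcal O(\theta)$ of one of the boundaries defining active pairs, which is power suppressed.

## 3 Evolution in Energy Rapidity

Let $S_\pm(x)$ be the set of directions forming a positive or negative pair with $x$. For a set of gluons $X$, let $S_X$ be the union of $S_+(x)\cup S_-(x)$ over $x\in X$.

By Eq. (2.9), a gluon emitted at time $t_i$ imposes a veto that expires at time $L-t_i$. The veto region thus grows until $t=L/2$ and then shrinks, retracing its history in reverse. Evolution in $t$ would have to remember every emission time. We avoid this by evolving outward from the midpoint.

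### 3.1 The Cumulative Distribution

At fixed $L$, consider the window $L/2-y<t<L/2+y$. The energy fractions and couplings at its two edges are

$$
z_\gtrless=\sqrt\Delta\,e^{\pm y},\qquad a_\gtrless=a(L/2\mp y). \tag{3.1}
$$

Since $z_>z_<=\Delta$ and $y=\frac12\ln(z_>/z_<)$, the variable $y$ is the energy rapidity of Ref. [3].

Let $X$ be the gluons emitted before the window. Define $U_X(y)$ as the operator that evolves a density matrix across the window, discarding any history in which a gluon in the window completes an active pair with $t_i+t_j<L$.

For $i\in X$ and $j$ in the window, $t_i+t_j<L$ holds automatically. Hence $U_X$ depends on the directions in $X$ but not on the energies. It satisfies

$$
\boxed{\ \partial_yU_X=a_<\,\mathcal K[S_X]\,U_X+a_>\Big(U_X\,\mathcal V+\int_{x\notin S_X}[dx]\;U_{X\cup x}\,\mathcal R(x)\Big),\qquad U_X(0)=1.\ } \tag{3.2}
$$

To derive this equation, widen the window by $dy$ at both edges. To first order in $dy$, only one of the two new strips contains a real or virtual gluon.

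- A real gluon in the *softer* strip has pair sum below $L$ with every member of $X$, and above $L$ with every gluon in the old window. It is therefore vetoed precisely in $S_X$. This strip acts after $U_X$ and gives the first term.
- The *harder* strip acts before the old window. A virtual gluon there leaves $X$ unchanged. A real gluon must avoid $S_X$, and it then joins the gluons that precede the old window. This gives the second term.

At $y=L/2$ the window covers $0<t<L$. Later gluons are unconstrained and cancel by unitarity, so

$$
\Sigma(L)=\big\langle U_\emptyset(L/2)\,H_0\big\rangle. \tag{3.3}
$$

Each enlargement of $X$ costs a power of $\alpha_s$, so Eq. (3.2) determines $\Sigma$ to every order. The evolution runs along the hyperbola $z_>z_<=\Delta$, from the double-soft region of Ref. [3] to the single-soft one.

In the Abelian theory, $\langle U_XH\rangle=Z_X\langle H\rangle$ for a number $Z_X$, and the collinear cancellation is explicit:

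$$
\partial_yZ_X=-C_F(a_>+a_<)\,Z_X\int_{S_X}\frac{[dx]}{|x|^2}+C_F\,a_>\int_{x\notin S_X}\frac{[dx]}{|x|^2}\big(Z_{X\cup x}-Z_X\big). \tag{3.4}
$$

### 3.2 The Two Sides of the Integer

A history with $L_*=L$ has its deciding pair at the two edges of exactly one window. Let $U^\pm_X(y)$ collect, per unit $L_*$, the histories whose deciding pair has sign $\pm$ and lies within the window $y$. Then

$$
\begin{aligned}
\partial_yU^\pm_X={}&a_<\,\mathcal K[S_X]\,U^\pm_X+a_>\Big(U^\pm_X\,\mathcal V+\int_{x\notin S_X}[dx]\;U^\pm_{X\cup x}\,\mathcal R(x)\Big)\\
&+a_>a_<\int_{x\notin S_X}[dx]\int_{x'\in S_\pm(x)\setminus S_X}[dx']\;\mathcal R(x')\,U_{X\cup x}\,\mathcal R(x),
\end{aligned} \tag{3.5}
$$

with $U_X^\pm(0)=0$. The first line follows as before. In the second, the deciding pair occupies the two new strips, with measure $dt\,dt'\,\delta(L-t-t')=dy$. Both members must avoid $S_X$, since otherwise a smaller pair sum would exist. The resummed distributions are

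$$
f_\pm(L)=\big\langle U^\pm_\emptyset(L/2)\,H_0\big\rangle. \tag{3.6}
$$

### 3.3 Local Factorization

For $R\ll1$, the LL cascades near well-separated jets are independent, up to power corrections in $R$ [5, 8, 15]. Each is described by Eq. (2.7) in the plane, with the initiating parton at the origin and its anti-color at infinity. Solving Eqs. (3.2) and (3.5) in this geometry defines single-jet functions $\Sigma^{(k)}$ and $f^{(k)}_\pm$ for $k=q,\bar q,g$.

Every active pair belongs to one jet, so $L_*$ is the smaller of two independent variables. Therefore

$$
\Sigma=\Sigma^{(q)}\Sigma^{(\bar q)},\qquad f_\pm=f^{(q)}_\pm\Sigma^{(\bar q)}+\Sigma^{(q)}f^{(\bar q)}_\pm. \tag{3.7}
$$

This is the LL form of a convolution, in which the larger of two contributions dominates their sum. Eq. (1.2) thus holds at LL with $C_k=f_\pm^{(k)}/\Delta$ and with prefactor $\sigma_0$.

### 3.4 Higher Multiplicities

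Near $\widetilde N=n$, we start from $n$ hard partons above the cut and separated by more than $R$. The only new feature is that their cones may overlap. If the overlaps are empty, Eq. (2.2) holds cone by cone for $\widetilde N-n$. A soft gluon of energy $E$ inside the cones of several hard partons $h$ shifts $\widetilde N$ by

$$
E\,\bigg[\frac{1}{\sum_hE_h}-\sum_h\frac1{E_h}\bigg]<0. \tag{3.8}
$$

The overlap region $S_0$ is therefore vetoed for all $t<L$. Eqs. (3.2) and (3.5) apply with $S_X\to S_X\cup S_0$ and with $H_0$ the $n$-parton hard matrix, integrated over its phase space. A single gluon at $t=L$ can now decide the observable, which adds to $f_-$ the term

$$
a(L)\int_{S_0}[dx]\,\big\langle\mathcal R(x)\,U_\emptyset(L/2)H_0\big\rangle. \tag{3.9}
$$

## 4 Expanding the Near-Integer Behavior

We need the energy-ordered antennas $\rho_{1\dots n}={\rm tr}\,[\mathcal R(x_n)\cdots\mathcal R(x_1)H_0]$ for $n\le3$. With $x_{ij}=x_i-x_j$, define

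$$
\begin{gathered}
P_1=\frac1{|x_1|^2},\qquad W_{12}=\frac{P_1+P_2}{|x_{12}|^2}-P_1P_2,\\
W_{123}=\sum_{\text{perms}}\frac{P_i}{|x_{ij}|^2|x_{jk}|^2}-P_1W_{23}-P_2W_{13}-P_3W_{12}-P_1P_2P_3 .
\end{gathered} \tag{4.1}
$$

At finite $N_c$, the known results are [16, 17]

$$
\begin{gathered}
\rho_1=C_FP_1,\qquad \rho_{12}=C_F^2P_1P_2+\tfrac12C_FC_AW_{12},\\
\rho_{123}=C_F^3P_1P_2P_3+\tfrac12C_F^2C_A\big(P_1W_{23}+P_2W_{13}+P_3W_{12}\big)+\tfrac14C_FC_A^2W_{123}.
\end{gathered} \tag{4.2}
$$

For a gluon jet, $C_F\to C_A$ through this order. We write $\chi^\pm_{ij}$ for the indicator of a positive or negative pair, and $\bar\chi_{ij}=1-\chi_{ij}^+-\chi_{ij}^-$. Integrals with no measure shown run over all $[dx_i]$.

### 4.1 Checks at Order $\alpha_s^2$

Setting $U=1$ in the source term of Eq. (3.5) gives

$$
f_\pm=c_\pm\int_0^{L/2}dy\;a_>a_<+\dots,\qquad c_\pm=\int\rho_{12}\,\chi_{12}^\pm. \tag{4.3}
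$$

For a single narrow jet, rescale the plane so that $R=1$. An active pair is then a triangle $(0,x_1,x_2)$ with exactly one side longer than 1. The long side is $x_{12}$ for a positive pair, and $x_1$ or $x_2$ for a negative pair.

Each term of $\rho_{12}$ is the inverse product of two squared sides. It integrates to $A=5\pi^2/54$ if one of them is the long side, and to $B=7\pi^2/27$ otherwise (see App. A). Hence

$$
\begin{aligned}
c_+^{(q)}&=C_F^2B+\tfrac12C_FC_A(2A-B)=2A\big(\tfrac75C_F^2-\tfrac15C_FC_A\big),\\
c_-^{(q)}&=2C_F^2A+C_FC_AB=2A\big(C_F^2+\tfrac75C_FC_A\big).
\end{aligned} \tag{4.4}
$$

At fixed coupling, $f_\pm^{(q)}=\frac12a^2c_\pm^{(q)}L$. This reproduces all four $\ln\Delta/\Delta$ coefficients in the quark collinear function of Ref. [3], where $A$ is called $\mathcal I_\Omega$. Setting $C_F\to C_A$ gives the factors $6/5$ and $12/5$ of the gluon collinear function.

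We can also check Eq. (3.9) against the result for $\Delta_{3-}=3-\widetilde N$. The hard gluon lies at $1<|x_1|<2$ and the soft gluon lies in the overlap, so the angular integral is $c_-^{(q)}/2$ per jet. For $z_{\rm cut}\ll1$,

$$
\frac{\Delta_{3-}}{\sigma_0}\frac{d\sigma}{d\Delta_{3-}}=a^2c_-^{(q)}\int_{z_{\rm cut}}^1dz\,\frac{1+(1-z)^2}{2z}\simeq a^2c_-^{(q)}\Big(-\ln z_{\rm cut}-\frac34\Big), \tag{4.5}
$$

which agrees with Ref. [3] in both color structures.

### 4.2 Results at Order $\alpha_s^3$

At fixed coupling, the next iteration gives

$$
f_\pm=\tfrac12c_\pm\,a^2L+e_\pm\,a^3L^2+\mathcal O(a^4L^3), \tag{4.6}
$$

$$
e_\pm=\frac14\int\chi_{13}^\pm\Big[\rho_{123}\,\bar\chi_{12}-\frac{\rho_{12}\rho_{13}}{\rho_1}\Big]+\frac18\int\chi^\pm_{23}\Big[\rho_{123}\,\bar\chi_{12}\bar\chi_{13}-\rho_1\rho_{23}\Big]. \tag{4.7}
$$

The two terms correspond to the position of the extra gluon relative to the deciding pair.

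- If it lies between them, its weight is $\int_0^{L/2}2y\,dy=L^2/4$. The virtual term factorizes because $q\bar qg$ has a unique color singlet state.
- If it is harder than both, its weight is $\int_0^{L/2}(L/2-y)\,dy=L^2/8$.
- If it is softer than both, its real and virtual contributions cancel.

The collinear poles cancel in each bracket. From Eq. (4.2), an antenna reduces to the one without gluon $k$, times $C_FP_k$ as $x_k\to0,\infty$ or times $C_A/|x_{jk}|^2$ as $x_k\to x_j$. The subtractions thus remove $x_2\to0,\infty,x_1$ in the first bracket and $x_1\to0,\infty$ in the second. In all other collinear limits the indicator functions vanish, except in the power-suppressed boundary regions of Sec. 2.3.

For the $C_F^3$ term, define $d_\pm(x)=\int_{S_\pm(x)}[dx']/|x'|^2$. Expanding the factors of $\bar\chi$ gives

$$
e_\pm^{\rm ab}=-C_F^3\Big(\frac{p_\pm}{2}-\frac{q_\pm}{8}\Big),\qquad p_\pm=\int\frac{[dx]}{|x|^2}\,d_\pm\,(d_++d_-), \tag{4.8}
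$$

where $q_\pm=\int P_1P_2P_3\,\chi^\pm_{23}(1-\bar\chi_{12})(1-\bar\chi_{13})$. Since $0\le q_\pm\le p_\pm$, both coefficients are strictly negative, whereas naive exponentiation sets them to zero.

At small $R$, App. A shows that $p_+>5.8$, so $e_+^{\rm ab}<-5.1$ for $C_F=4/3$. This color structure alone lies outside the range $(-5,5)$ over which Ref. [3] varied the full coefficient. We have not evaluated the non-Abelian integrals, which could partly compensate.

### 4.3 Running Coupling

With $a(t)=a_0/(1-bt)$, $b=\beta_0a_0/2$, and $\beta_0=11-2n_f/3$, the integral in Eq. (4.3) is

$$
\int_0^{L/2}dy\;a_>a_<=\frac{a_0^2}{b\,(2-bL)}\ln\frac1{1-bL}. \tag{4.9}
$$

Running therefore adds $\beta_0c_\pm/4$ to $e_\pm$. The scale choice $\mu\propto\sqrt\Delta$ of Ref. [3] captures this term but not those of higher order in $\beta_0$. In particular, the Landau pole is reached at $\Delta\sim\Lambda_{\rm QCD}/(E_JR)$, while that scale choice would place it at the square of this ratio.

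## 5 Approaching the Integer

We now study the LL distribution at large $\tau$. Let $P_{\rm int}(t)$ be the probability that the gluons emitted before time $t$ contain no active pair. By Eq. (2.2), this is the probability of exactly $\widetilde N=2$ with an infrared cutoff $z>e^{-t}$, since accidental cancellations have measure zero. The definition of $L_*$ implies

$$
P_{\rm int}(L)\le\Sigma(L)\le P_{\rm int}(L/2). \tag{5.1}
$$

### 5.1 The Spike at $\widetilde N=2$

At lowest order,

$$
P_{\rm int}=1-\tfrac12(c_++c_-)\,\tau^2+\dots\ \xrightarrow{R\ll1}\ 1-\frac{2\pi^2}{9}C_F(2C_F+C_A)\,\tau^2+\dots, \tag{5.2}
$$

which diverges as the cutoff is removed. The finite coefficient of $\delta(\widetilde N-2)$ discussed in Ref. [3] is a different quantity, tied to the boundary chosen for the plus distributions. To all orders and for any $N_c$, we will show that

$$
P_{\rm int}\le K\,(1+\tau)^4\,e^{-4C_F\eta_0\tau}. \tag{5.3}
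$$

Here $K$ and $\eta_0>0$ depend only on $R$, and $\eta_0\to\frac12\ln2$ at small $R$. The argument has three steps.

*An integer event has an empty band around each jet.* Consider the smallest spherical cap containing all partons in the quark cone, with center $o$ and radius $\vartheta$. Seen from $o$, the partons on its rim cannot lie in an open half-plane of directions, or the cap could be shrunk. Two of them therefore differ in azimuth by at least $2\pi/3$, as in Jung's theorem. With no positive pair their separation is at most $R$, so $\cos R\le\cos^2\vartheta-\frac12\sin^2\vartheta$. Thus $\vartheta\le\vartheta_1$, where we define

$$
\cos^2\vartheta_1=\frac{1+2\cos R}{3},\qquad \cos\vartheta_2=\frac{\cos R}{\cos\vartheta_1},\qquad \eta_0=\ln\frac{\tan(\vartheta_2/2)}{\tan(\vartheta_1/2)}. \tag{5.4}
$$

These angles satisfy $\vartheta_1<\vartheta_2<R$.

Any direction at angle $\theta<\vartheta_2$ from $o$ has a rim parton within $\pi/2$ in azimuth. The cosine of their separation is at least $\cos\theta\cos\vartheta>\cos R$. A parton in that direction cannot lie outside the cone, since it would then form a negative pair with a gluon on the rim or be within $R$ of the quark. The band $\vartheta_1<\theta<\vartheta_2$ around $o$ is therefore empty. The same holds for the antiquark.

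*An empty band has a minimum emission rate.* Take an empty band $r_1<|x|<r_2$ in stereographic coordinates centered on its axis, and let $\mathbf T_{\rm in}$ be the total color charge it encloses. The current in Eq. (2.5) obeys Gauss's law, $\int d\phi\;x\cdot\mathbf J=2\pi\mathbf T_{\rm in}$, on each circle in the band. The Cauchy–Schwarz inequality in $\phi$ gives the operator bound

$$
\int_{\rm band}[dx]\;\mathbf J^\dagger\mathbf J\ \ge\ 2\eta\,\mathbf T_{\rm in}^2\ \ge\ 2\eta\,C_F,\qquad \eta=\ln\frac{r_2}{r_1}. \tag{5.5}
$$

The last step holds because one quark and any number of gluons cannot form a singlet, and $C_F$ is the smallest nonzero Casimir. The term $\eta\,\mathbf T_{\rm in}^2$ is familiar from gaps between jets [18]; here we use it as a lower bound.

Since the density matrix is positive, an empty band is populated at a rate of at least $2\eta C_Fa(t)$, whatever the earlier history. Two fixed disjoint bands of width $\eta$, one around each jet, thus stay empty with probability at most $e^{-4C_F\eta\tau}$.

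*Summing over bands.* Approximate each center $o$ to within $\delta$ by a point on a grid, and narrow the band by $\delta$ on each side. This gives $\mathcal O(\delta^{-4})$ pairs of bands of width $\eta_0-\mathcal O(\delta)$, and one pair must be empty. The two bands are disjoint because $\vartheta_1+\vartheta_2<\pi/2$. Adding the probabilities and choosing $\delta\propto1/(1+\tau)$ gives Eq. (5.3).

At fixed coupling, the spike therefore vanishes at least as fast as a power of the cutoff. With running coupling and a fixed cutoff scale, it vanishes at least as fast as an inverse power of $\ln Q$. A spike in a parton shower is thus sensitive to the shower cutoff. This may contribute to the factor of three between the spike heights of the two generators compared in Ref. [3].

### 5.2 The Exact Abelian Exponent

At fixed coupling, let $s=C_FaL$. In the Abelian theory, we will show that

$$
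\ln\Sigma=-4\eta_*s+\mathcal O(s^{2/3}\ln s),\qquad \eta_*=\ln\frac{\tan(3R/4)}{\tan(R/4)}\ \xrightarrow{R\ll1}\ \ln3. \tag{5.6}
$$

Thus $\Sigma\sim\Delta^\gamma$ with $\gamma=4\eta_*C_F\alpha_s/\pi$, in contrast to the Gaussian given by naive exponentiation. In this theory, emissions form a Poisson process with density $C_Fa\,dt\,d\theta\,d\phi/(\pi\sin\theta)$.

*Lower bound.* If the band $R/2<\theta<3R/2$ around each jet is empty until $t=L$, the triangle inequality excludes active pairs. Hence $\Sigma\ge e^{-4\eta_*s}$.

*Upper bound.* Fix a small $\delta$. For $0<u<R/2-\delta$, take four points on a great circle through the jet axis, with polar angles

$$
\theta_1=\tfrac32R-u-\delta,\quad \theta_2=\tfrac12R-u,\quad \theta_3=\tfrac12R+u+\delta,\quad \theta_4=\tfrac32R+u. \tag{5.7}
$$

The first two have azimuth $\phi+\pi$ and the last two have azimuth $\phi$. Consecutive separations are $R-\delta$, $R+\delta$, and $R-\delta$, so the pairs $(1,2)$, $(2,3)$, and $(3,4)$ are all active.

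Divide the $(u,\phi)$ domain into pieces whose four images have diameter below $\delta/2$. For the two jets together, this gives $M=\mathcal O(\delta^{-2})$ disjoint cells, grouped in fours. Within a group, let $\mu_k=\int du\,d\phi/(\pi\sin\theta_k)$ be the weight of cell $k$, and let $T_k$ be the time of its first emission.

Because $\theta_3<\theta_4<\pi/2$, we have $\mu_3\ge\mu_4$. Because $1/\sin\theta$ is convex, $\theta_1>\theta_2$, and $\theta_4-\theta_1=\theta_3-\theta_2$, we also have $\mu_2-\mu_3\ge\mu_1-\mu_4$. Whenever $L_*>L$, it follows that

$$
\sum_{k=1}^4\mu_kT_k\ \ge\ \mu_1(T_1+T_2)+(\mu_3-\mu_4)(T_2+T_3)+\mu_4(T_3+T_4)\ \ge\ (\mu_1+\mu_3)L. \tag{5.8}
$$

This step is an instance of the duality between fractional matchings and vertex covers in graph theory.

Summed over groups, $\mu_1+\mu_3$ gives $m=4\eta_*-\mathcal O(\delta)$. The $M$ variables $C_Fa\mu_kT_k$ are independent exponentials of unit mean, and Eq. (5.8) requires their sum to exceed $ms$. Therefore

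$$
\Sigma\le e^{-ms}\sum_{j<M}\frac{(ms)^j}{j!}\le e^{-ms}(1+ms)^M. \tag{5.9}
$$

Choosing $\delta=s^{-1/3}$ establishes Eq. (5.6).

### 5.3 Gaussian Suppression at Large $N_c$

Gluon branching changes this behavior qualitatively. In App. B we show that at large $N_c$ and fixed coupling, there are constants $k_1,k_2>0$ such that

$$
e^{-k_1s^2}\le\Sigma\le e^{-k_2s^2} \tag{5.10}
$$

for large $s$. Gaussian tails are known for vetoes in a fixed angular region [5, 19]. Eq. (5.10) shows that they persist when the veto region is created by the radiation itself.

## 6 Conclusions

In this paper, we resummed the leading logarithms of fractional jet multiplicity. The deviation from an integer is a sum over active gluon pairs, and the veto imposed by each gluon expires at an energy inversely proportional to its own. Evolving in energy rapidity turns this condition into a closed equation. The result reproduces the leading logarithms of Ref. [3] and supports its local factorization at LL accuracy, with a different prefactor. It also shows that the integer spike depends on the infrared cutoff.

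Three extensions remain open. The first is a numerical solution, including the integrals in Eq. (4.7). By Eq. (2.9), this requires only running an unvetoed soft shower and recording the deciding pair. The second is to include subleading logarithms, as well as logarithms of $R$ and $z_{\rm cut}$, for which the energy-dependent two-loop kernel of Ref. [13] is a natural starting point. The third is the LHC. The pair formula carries over with transverse momenta in place of energies, but incoming partons introduce Coulomb phases and super-leading logarithms [18], which our derivation does not cover.

## A Angular Integrals

Set $R=1$ in the plane. The measure $[dx_1][dx_2]$ is symmetric under permutations of the vertices of the triangle $(0,x_1,x_2)$. Only two integrals therefore occur in Eq. (4.3):

$$
A=\int_0^1\frac{2\,dr}{r}\,d_-(r),\qquad B=\int_0^1\frac{2\,dr}{r}\,d_+(r), \tag{A.1}
$$

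where $r=|x|$.

For $B$, order $|x_2|<|x_1|$, set $\xi=x_2/x_1$, and integrate over $1/|1-\xi|<|x_1|<1$. This gives

$$
B=\frac4\pi\int_{|\xi|<1<|1-\xi|}\frac{d^2\xi}{|\xi|^2}\ln|1-\xi|
=\frac8\pi\,{\rm Re}\bigg[\int_{\pi/3}^{\pi/2}\!d\phi\,{\rm Li}_2(2\cos\phi\,e^{i\phi})-\int_{\pi/3}^{\pi}\!d\phi\,{\rm Li}_2(e^{i\phi})\bigg]. \tag{A.2}
$$

The real parts of the two dilogarithms are $(\pi/2-\phi)^2$ and $(\pi-\phi)^2/4-\pi^2/12$ [20]. Hence $B=\frac8\pi\big(\frac{\pi^3}{648}+\frac{5\pi^3}{162}\big)=\frac{7\pi^2}{27}$.

For $r<1$, let $\varrho(\phi)$ be the distance from the origin to the unit circle around $x$. The region $S_+$ is $\varrho<|x'|<1$, and $S_-$ is $1<|x'|<\varrho$. Since $\varrho(\phi)\varrho(\phi+\pi)=1-r^2$,

$$
d_+-d_-=-\frac1\pi\int_0^{2\pi}d\phi\,\ln\varrho=-\ln(1-r^2)\equiv\ell(r). \tag{A.3}
$$

It follows that $B-A=\pi^2/6$ and $A=5\pi^2/54$.

Finally, $S_-$ has area $\int_0^r dr'\sqrt{4-r'^2}\ge\sqrt3\,r$ and lies within $|x'|<2$, so $d_-\ge\sqrt3\,r/(4\pi)$. Counting both jets,

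$$
p_+\ge2\int_0^1\frac{2\,dr}{r}\big(\ell^2+3\ell\,d_-\big)\ge4\zeta_3+\frac{6\sqrt3}{\pi}(1-\ln2)>5.8. \tag{A.4}
$$

## B Bounds at Large $N_c$

At large $N_c$, each dipole $(x_i,x_j)$ splits independently at rate $w_{ij}[dx]$ per unit $s$ [4, 5]. We use the standard interpretation of this process as a branching random walk [21]. By Eq. (5.1), it suffices to bound $P_{\rm int}$ from both sides.

Call $|x_i-x_j|$ the length of a dipole, and let $w=|x|^{-2}|1-x|^{-2}$ be the kernel for a dipole with endpoints $0$ and $1$. The total length of a dipole's descendants never decreases. Its mean grows as $e^{\kappa s}$, where $\kappa=\int[dx]\,w\,(|x|+|1-x|-1)$ is finite.

### B.1 Lower Bound

Choose the projection so that the quark and antiquark are at finite points. Follow the longer daughter of the primary dipole, and require each dipole it sheds to be shorter than $\epsilon$ times its parent. By scale invariance, this has probability $\exp\{-s[4\ln(1/\epsilon)+\mathcal O(1)]\}$.

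Given this condition, the shed dipoles and their descendants have mean total length $\mathcal O(\epsilon s\,e^{\kappa s})$. They form two chains, attached to the quark and the antiquark. For $\epsilon=e^{-(\kappa+1)s}$, Markov's inequality places all gluons within $R/2$ of a jet axis with probability tending to one. There is then no active pair, which gives the lower bound in Eq. (5.10).

### B.2 Upper Bound

By Sec. 5.1 with a fixed small $\delta$, it suffices to bound the probability that one band $r_1<|x|<r_2$ separating the quark from the antiquark stays empty.

We first show that small dipoles grow exponentially. Following the longer daughter at each splitting changes the logarithm of the length at the mean rate

$$
2\int_{{\rm Re}\,x>1/2}[dx]\,w\ln|x|=-2\int_{|\xi|<1}\frac{[d\xi]}{|\xi|^2}\ln|1-\xi|=0, \tag{B.1}
$$

where $\xi=1-1/x$ and the azimuthal average vanishes. The longest descendant after unit time is at least as long as this one, and with nonzero probability it is longer. Its logarithmic gain therefore has a positive mean, which we call $2v$.

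Restarting from the longest descendant at each integer time gives a random walk with independent, identically distributed steps. By the law of large numbers, for large $s'$ a dipole of length at least $e^{-vs'}$ has a descendant longer than $2r_1$ by time $s'-1$, with probability at least $1/2$.

If the original dipole lay in the inner disk $|x|\le r_1$, some gluon has by then left that disk. Either the band has been populated, or some descendant spans it from then on and radiates into it at a rate of at least $2\eta$, by Eq. (5.5). Such a dipole thus populates the band within time $s'$ with probability at least $(1-e^{-2\eta})/2$.

Now follow the primary dipole, which spans the band. Each splitting outside the band leaves exactly one spanning daughter and sheds another, which evolves independently. If $x_i$ is the inner endpoint of the spanning dipole, then for $x$ in the inner disk

$$
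w_{ij}(x)\ge\Big(\frac{r_2-r_1}{r_2+r_1}\Big)^2\frac1{|x-x_i|^2}. \tag{B.2}
$$

When a large time $s'$ remains, it therefore sheds inner dipoles longer than $e^{-vs'}$ at a rate at least proportional to $s'$, uniformly in its endpoints. Each of these populates the band with probability bounded below. Integrating over $s'$ bounds the survival probability by $\exp(-{\rm const}\cdot s^2)$, which completes the derivation of Eq. (5.10).
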